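# Loop space regularization in every dimension, and the periodic orbits of Zeeman systems near a centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder and Weber identified the periodic collision orbits of a planar one-centre twisted Zeeman system with the critical points of a non-local functional on smooth loops. We prove such a correspondence in every dimension, for any number of moving centres, on a Hilbert manifold of loops, and we show that it preserves nullity. We then describe all periodic solutions near a centre in terms of the Larmor holonomy $R\in SO(d)$ of the magnetic field. There are always infinitely many. If $R\neq I$, infinitely many are free of collisions. If $R$ has simple spectrum, our lower bound on their number is optimal.

## 1. Introduction

### 1.1 Setting

Let $d\ge1$ and let $Q\subset\mathbb R^d$ be open. Let $c_1,\dots,c_N:\mathbb R\to Q$ be smooth 1-periodic curves that are distinct at each time, and let $m_j>0$. Let $A(t,q)\in\mathbb R^d$ and $V(t,q)\in\mathbb R$ be smooth on $\mathbb R\times Q$ and 1-periodic in $t$. We study
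$$L=\tfrac12|\dot q|^2+\langle A,\dot q\rangle-V+\sum_j\frac{m_j}{|q-c_j(t)|}.\tag{1}$$
No smallness, growth or symmetry is assumed.

Following [BOZ], a *generalized solution* is a continuous map $q:\mathbb R\to Q$ with three properties. Its collision times are isolated. It solves the Euler–Lagrange equation at all other times. At a collision with $c_j$, both
$$\frac{q-c_j}{|q-c_j|}\qquad\text{and}\qquad\tfrac12|\dot q-\dot c_j|^2-\frac{m_j}{|q-c_j|}$$
have finite two-sided limits. Let $\mathcal P$ be the set of 1-periodic generalized solutions, and put $\mathcal S(q)=\int_0^1L\,dt$.

The twisted Zeeman systems of [FW] have $d=2$ and one centre fixed at $0$. Their vector potential satisfies $A_{t+1}=A_t+\nabla f$. Replacing it by the periodic pair $(A_t-t\nabla f,\ V=f)$ changes neither the equation nor the action, so they are of the form (1). The spatial elliptic restricted three-body problem is a case with $d=3$, $N=2$.

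### 1.2 Previous results

*Variational regularization.* The method is due to Barutello, Ortega and Verzini [BOV], who treat the forced Kepler problem. They obtain differentiable functionals for $d=2,3$. For general $d$ their functional need not be differentiable at collision loops, and its critical points give solutions only under further conditions.

In the plane, Frauenfelder [F] added a static magnetic field, and Frauenfelder and Kim [FK] treated two fixed centres. Frauenfelder and Weber [FW] allow time-dependent magnetic fields, in the plane with one centre. Their Theorem A is a bijection between $\mathcal P$ and the critical points of a Lagrangian functional on smooth loops. Their Theorem B is a Hamiltonian version in the untwisted case. The sequel [FW2] studies the linearized Floer operator.

Spatial one-centre Stark–Zeeman systems are treated in [KR]. I was unable to consult that preprint, and it may overlap with the case $d=3$ of Theorem 2.

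*Existence.* For $A=0$, after [BOZ] and [BOV], Zhao [Z] proved in every dimension that infinitely many elements of $\mathcal P$ accumulate at the centre. Collisions are not excluded there. Small electromagnetic perturbations of non-degenerate central force problems are studied in [BFP]. The paper [FW] contains no existence theorem.

### 1.3 New results

**Theorem 1.** For every system (1), formula (6) defines a smooth functional $\mathcal A$ on a Hilbert manifold $\mathcal L$ of twisted $H^1$-loops in an exact symplectic manifold of dimension $2d$. It has the following properties.

(a) Its critical points are smooth and are in explicit bijection with $\mathcal P$. Corresponding values of $\mathcal A$ and $\mathcal S$ agree.

(b) At a critical point the Hessian $H^1\to L^2$ is Fredholm of index zero. Its kernel is isomorphic to $\ker(\Pi-1)$, where $\Pi$ is the linearized return map of the regularized orbit.

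A new normalization of time is needed here. With the normalization of [FW], statement (a) is false on $H^1$-loops, even in the plane (§4.2).

For one fixed centre there is also a Lagrangian version. Let $\mathbb K=\mathbb R,\mathbb C,\mathbb H$ and $\mathbb R^d=\mathbb R\oplus\mathbb K$, so that $d=2,3,5$. Let $\mathbb S\subset\mathbb K$ be the group of unit scalars, and let
$$\Phi:\mathbb K^2\to\mathbb R^d,\qquad\Phi(z)=(|z_1|^2-|z_2|^2,\ 2z_1\bar z_2).$$
Let $\mathcal Z$ be the Hilbert manifold of pairs $(z,g)\in H^1([0,1],\Phi^{-1}Q)\times\mathbb S$ with $z\not\equiv0$ and $z(1)=z(0)g$. The group $\mathbb S$ acts freely by $(z,g)k=(zk,k^{-1}gk)$. Write $\|\cdot\|$ for the $L^2$-norm. Define $t_z$ by $t_z'=|z|^2/\|z\|^2$ and $\int_0^1(t_z-\tau)\,d\tau=0$, and put
$$\mathcal B=2\|z\|^2\|z'\|^2+\int_0^1\langle A(t_z,\Phi z),(\Phi z)'\rangle\,d\tau+\frac{m-\int_0^1|z|^2V(t_z,\Phi z)\,d\tau}{\|z\|^2}.$$

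**Theorem 2.** For one centre of mass $m$ fixed at $0$ and $d=2,3,5$, the map $(z,g)\mapsto\Phi\circ z\circ t_z^{-1}$ induces an action-preserving bijection $\operatorname{Crit}\mathcal B/\mathbb S\to\mathcal P$.

Return to the general system (1), and fix a centre $c$ of mass $m$. Let $B(t)=(DA^{T}-DA)(t,c(t))$ be the magnetic field at the centre. Solve
$$\dot O=\tfrac12B(t)O,\qquad O(0)=I,$$
and call $R=O(1)\in SO(d)$ the *Larmor holonomy*. Call $\omega>0$ *resonant* if $e^{i\omega}$ is an eigenvalue of $R$. If its multiplicity is $k$, put
$$C_\omega=\begin{cases}S^{2k-1}&e^{i\omega}\ne\pm1,\\ V_2(\mathbb R^k)&e^{i\omega}=-1,\\ V_2(\mathbb R^{k+1})&e^{i\omega}=1.\end{cases}$$
Here $V_2$ denotes the Stiefel manifold of orthonormal 2-frames.

**Theorem 3.** There are constants $\omega_0,\rho_0>0$ and $s_0\in\mathbb R$ with the following property. For each resonant $\omega\ge\omega_0$ there is a smooth function $f_\omega:C_\omega\to\mathbb R$ whose critical points are in bijection with a set $\mathcal P_\omega\subset\mathcal P$, and:

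(a) The sets $\mathcal P_\omega$ are pairwise disjoint. Their union contains every $q\in\mathcal P$ with $\max|q-c|\le\rho_0$.

(b) On $\mathcal P_\omega$ we have $\max|q-c|=O(\omega^{-2/3})$ and $\mathcal S(q)=s_0+\frac32(m\omega)^{2/3}+O(\omega^{-2/3})$.

(c) If $e^{i\omega}\neq1$, then every $q\in\mathcal P_\omega$ satisfies $|q(t)-c(t)|=m^{1/3}\omega^{-2/3}\big(1+O(\omega^{-1/3})\big)$ for all $t$, and has no collision.

Let $\mathcal P^{(n)}$ be the union of the $\mathcal P_\omega$ with $2\pi n\le\omega<2\pi(n+1)$.

**Theorem 4.**

(a) For all large $n$, the set $\mathcal P^{(n)}$ has at least 3 elements. It has at least 4 if $d\le2$, and at least $4\lceil d/2\rceil$ if $R$ has simple spectrum.

(b) If $R\ne I$, at least 3 of these are collision-free, and at least 4 if $d\le3$. If $1$ is not an eigenvalue of $R$, every 1-periodic solution that stays close enough to $c$ is collision-free.

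(c) For every $d$ and every $R\in SO(d)$ with simple spectrum, some system with holonomy $R$ has $\#\mathcal P^{(n)}=4\lceil d/2\rceil$ for all large $n$.

In particular, the functional of [FW] always has infinitely many critical points. In their planar setting, $R\ne I$ means $\int_0^1\operatorname{rot}A_t(0)\,dt\notin4\pi\mathbb Z$.

The magnetic field is not a small perturbation in Theorem 3: over one period it rotates arbitrarily small orbits by $R$. When $R=I$, as in [Z], we obtain the count and the completeness statement 3(a), but we do not exclude collisions.

The tools that we borrow are Moser's regularization [M] in extended phase space, as used in [Z], the non-local clock of [BOV], and the idea of Weinstein's reduction to a periodic manifold [W].

## 2. The regularized flow

**Freezing the centres.** Choose $\rho>0$ so that the closed $3\rho$-balls about the $c_j(t)$ are disjoint and lie in $Q$. Choose a 1-periodic vector field with compact support in $Q$ that equals $\dot c_j(t)$ on the $2\rho$-ball about $c_j(t)$. Its flow satisfies $\psi_{t+1}=\psi_t\psi_1$. On the $2\rho$-ball about $c_j(0)$, each $\psi_t$ is a translation and $\psi_1$ is the identity. For fixed centres take $\psi_t=\mathrm{id}$.

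Substitute $\psi_t(q)$ for $q$ in (1). Let $H_t$ be the resulting Hamiltonian on $T^*Q^\times$, where $Q^\times=Q\setminus\{c_1(0),\dots,c_N(0)\}$. Let $\Psi$ be the cotangent lift of $\psi_1$. Then $H_{t+1}=H_t\circ\Psi$, and periodicity becomes $\psi_1(q(t+1))=q(t)$. Near a centre, with $q$ denoting the relative position,
$$H_t=\tfrac12|p-A|^2+V-\frac m{|q|}\tag{2}$$
for new smooth periodic $A,V$. The matrix $B(t)$ is unchanged.

Fix a smooth $\psi_1$-invariant function $r>0$ on $Q^\times$ that equals the distance to $c_j(0)$ on each $\rho$-ball. For example, take $r$ constant outside the $2\rho$-balls. For one centre fixed at $0$ take $r=|q|$.

**Adding the collisions.** Near a centre, and for $p\ne0$, put
$$x=\frac p{|p|^2},\qquad y=2\langle p,q\rangle p-|p|^2q.$$
Direct computation gives
$$q=2\langle x,y\rangle x-|x|^2y,\quad r=|x|^2|y|,\quad rp=|y|x,\quad r|p|^2=|y|,\tag{3}$$
and $\lambda:=\langle p,dq\rangle=\langle y,dx\rangle+d\langle x,y\rangle$.

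Let $M$ be obtained from $T^*Q^\times$ by attaching the chart $\{y\ne0,\ |x|^2|y|<\rho\}$ at each centre. The added points are those with $x=0$. The manifold $M$ is Hausdorff, because $q$ extends continuously and any two points with the same $q$ lie in a common chart.

The objects $\lambda$, $q$, $r$ and $\Psi$ extend smoothly to $M$, and $d\lambda$ is symplectic. By (3), the function $G_t=rH_t$ also extends smoothly:
$$G_t=\tfrac12|y|-|y|\langle A,x\rangle+|x|^2|y|\big(\tfrac12|A|^2+V\big)-m.$$

On $M\times\mathbb R^2\ni(\gamma,t,E)$ put $K=G_t-Er$. Define $X_K$, tangent to $M$, by $d\lambda(\cdot,X_K)=d_MK$. The Hamiltonian vector field of $K$ for $d(\lambda-E\,dt)$ is
$$\mathbf X=(X_K,\ r,\ \partial_tG).$$
Write $s$ for its time parameter and $\Sigma=K^{-1}(0)$. On $\Sigma\cap\{r>0\}$ its flow is the flow of $H_t$, with $E=H_t$ and $dt=r\,ds$. At the points of $\Sigma$ with $x=0$ we have
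$$|y|=2m,\qquad\frac{dx}{ds}=\frac y{2|y|}.\tag{4}$$
So $\mathbf X$ has no zeros on $\Sigma$, and $\Sigma$ is a regular level set.

**Lemma 5.** Generalized solutions correspond bijectively to the trajectories of $\mathbf X$ in $\Sigma$ on which $t$ takes every real value, up to a shift of $s$.

*Proof.* Only collisions need discussion. Hats denote unit vectors.

Suppose that a trajectory has $x(0)=0$, $y(0)=2mn$ and $t(0)=t_0$, where $|n|=1$. By (4), $x=sn/2+O(s^2)$. Hence $r\asymp s^2$ and $|t-t_0|\asymp|s|^3$. The collision is therefore isolated, and $t$ is strictly increasing. By (3),
$$\hat q=2\langle\hat x,\hat y\rangle\hat x-\hat y\to n .$$
Also $\frac12|\dot q|^2-m/r=E-V$ has a limit. So the trajectory projects to a generalized solution.

Conversely, let a generalized solution collide at $t_0$ with $\hat q\to n$. The energy condition gives $r|\dot q|^2=2m+O(r)$. The equation of motion then gives $\ddot q=-mq/r^3+O(r^{-1/2})$. Thus
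$$\frac{d^2}{dt^2}r^2=\frac{2m}r+O(1)>0$$
near $t_0$, so $r$ increases with $|t-t_0|$ on each side. The bivector $J=q\wedge\dot q$ tends to $0$, and $\dot J=O(r^{1/2})$. Therefore
$$|J|\le C|t-t_0|\,r^{1/2}.\tag{5}$$
Since $|q||\dot q|\sim\sqrt{2mr}$, the angle between the lines $\mathbb Rq$ and $\mathbb R\dot q$ tends to zero. The same holds with $p=\dot q+A$ in place of $\dot q$. It follows that $x\to0$, that
$$y=r|p|^2\big(2\langle\hat p,\hat q\rangle\hat p-\hat q\big)\to2mn,$$
and that $E$ converges. So the lifted curve tends to the same point of $\Sigma$ from both sides.

By (4), $\frac d{ds}\langle x,n\rangle\to\frac12$, so this point is reached in finite $s$-time. The joined curve is continuous and solves the smooth differential equation away from one instant. It is therefore a trajectory. ∎

The definition of a collision orbit in [FW] also requires $q\in H^1$, and $|q|\frac d{dt}\hat q\to0$ at collisions. Both follow from $r\asymp|t-t_0|^{2/3}$, $|\dot q|^2=O(1/r)$ and (5). So their set of periodic collision orbits equals $\mathcal P$. The same estimates show that $\mathcal S$ is finite on $\mathcal P$.

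The map $T(\gamma,t,E)=(\Psi^{-1}\gamma,t+1,E)$ preserves $K$ and $\mathbf X$. The elements of $\mathcal P$ correspond to the trajectories that satisfy $\Gamma(s+h)=T\Gamma(s)$ for some $h>0$. The map $\Pi$ of Theorem 1 is the linearized return map of this closed orbit of $\Sigma/T$.

## 3. Proof of Theorem 1

Let $\mathcal L$ be the set of $\gamma\in H^1_{\rm loc}(\mathbb R,M)$ with $\Psi\gamma(\tau+1)=\gamma(\tau)$ and $r\circ\gamma\not\equiv0$. Integrals in this section are over $\tau\in[0,1]$. Define a number $h$ and the *centred clock* $t_\gamma$ by
$$h=\Big(\int r(\gamma)\Big)^{-1},\qquad t_\gamma'=h\,r(\gamma),\qquad\int(t_\gamma-\tau)=0.$$
Then $t_\gamma(\tau+1)=t_\gamma(\tau)+1$. Put
$$\mathcal A(\gamma)=\int\gamma^*\lambda-h\int G_{t_\gamma}(\gamma).\tag{6}$$
Composition with a smooth map is smooth on $H^1$, so $\mathcal A$ is smooth.

**First variation.** Let $\mu=h\int\partial_tG_{t_\gamma}(\gamma)$. Since $\int r(\gamma)>0$, there is a unique 1-periodic function $E_\gamma$ with
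$$E_\gamma'=h\,\partial_tG_{t_\gamma}(\gamma)-\mu,\qquad\int K(\gamma,t_\gamma,E_\gamma)=0.$$
For every function $E$ we have
$$\mathcal A(\gamma)=\int\gamma^*\lambda-\int E\,t_\gamma'-h\int K(\gamma,t_\gamma,E).$$
Vary $\gamma$ in a direction $\xi$, with $E$ frozen at $E_\gamma$. The variation $\delta t$ of the clock is periodic and has mean zero. Integration by parts gives
$$d\mathcal A(\xi)=\int d\lambda(\xi,\gamma'-hX_K)+\int(E'-h\,\partial_tG)\,\delta t-\delta h\int K.$$
The second term equals $-\mu\int\delta t=0$, and the third term vanishes too. Hence
$$d\mathcal A(\xi)=\int d\lambda(\xi,\mathcal F(\gamma)),\qquad\mathcal F(\gamma)=\gamma'-hX_K(\gamma,t_\gamma,E_\gamma).\tag{7}$$
For every $\gamma\in\mathcal L$, the curve $\Gamma=(\gamma,t_\gamma,E_\gamma)$ satisfies
$$\Gamma'-h\mathbf X(\Gamma)=(\mathcal F,0,-\mu),\qquad(K\circ\Gamma)'=d_MK(\mathcal F)+\mu\,r(\gamma).\tag{8}$$

**Proof of (a).** At a critical point $\mathcal F=0$. Since $K\circ\Gamma$ is periodic, integrating the second identity of (8) gives $\mu=0$. Then $K\circ\Gamma$ is constant with mean zero, so it vanishes. Thus $\Gamma$ is a trajectory of $h\mathbf X$ in $\Sigma$ with $\Gamma(\tau+1)=T\Gamma(\tau)$. It is smooth, and by Lemma 5
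$$q_\gamma(t)=\psi_t\big(q(\gamma(t_\gamma^{-1}(t)))\big)$$
belongs to $\mathcal P$. Moreover $\mathcal A(\gamma)=\int(\lambda-H\,dt)=\mathcal S(q_\gamma)$.

Conversely, take an element of $\mathcal P$, with trajectory $\Gamma$ and period $h$. The function
$$a\mapsto\int\big(t(\Gamma(h\tau+a))-\tau\big)\,d\tau$$
has constant derivative $1/h$, so it has exactly one zero $a$. Let $\gamma(\tau)$ be the $M$-component of $\Gamma(h\tau+a)$. The other two components satisfy the conditions that define $t_\gamma$ and $E_\gamma$. So $\mathcal F(\gamma)=0$. The two constructions are inverse to each other.

**Proof of (b).** By (7) the Hessian is represented by $D\mathcal F$. This operator is a covariant derivative $\nabla_\tau$ plus an operator that is bounded on $H^1$, hence compact into $L^2$. So it is Fredholm of index zero.

Let $Y=(\xi,\delta t,\delta E)$ be the variation of $\Gamma$. The linearized defining relations determine $\delta h,\delta t,\delta\mu,\delta E$ successively from $\xi$. If $D\mathcal F\xi=0$, then (8) gives $(dK(Y))'=r\,\delta\mu$. As before, $\delta\mu=0$ and $dK(Y)=0$.

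Thus $\ker D\mathcal F$ is the space of pairs $(Y,\delta h)$ that solve the linearization of $\Gamma'=h\mathbf X$, where $Y$ is tangent to $\Sigma$, is periodic in $\Sigma/T$, and satisfies $\int dt(Y)=0$. With $\phi^s$ the flow of $\mathbf X$, the solutions of the linearized equation are
$$Y(\tau)=D\phi^{h\tau}Y(0)+\tau\,\delta h\,\mathbf X.$$
Periodicity says that the class of $Y(0)$ modulo $\mathbb R\mathbf X$ is fixed by $\Pi$, and it determines $\delta h$. Since $\int dt(\mathbf X)=1/h\ne0$, the condition $\int dt(Y)=0$ selects exactly one representative of each class. ∎

## 4. The Lagrangian version

### 4.1 Proof of Theorem 2

We first realize $M$ as a symplectic quotient; for $d=2,3$ compare [Ku]. For $a=(a_0,a_1)\in\mathbb R\oplus\mathbb K$ put
$$\Xi(a)=\begin{pmatrix}a_0&a_1\\ \bar a_1&-a_0\end{pmatrix}.$$
Then $\langle a,\Phi(z)\rangle=\langle z,\Xi(a)z\rangle$ and $\Xi(a)^2=|a|^2$. Also $|\Phi(z)|=|z|^2$, and the fibres of the Hopf map $\Phi$ are the $\mathbb S$-orbits. For $z\ne0$, a dimension count shows that $p\mapsto D\Phi_z^Tp=2\Xi(p)z$ maps $\mathbb R^d$ isomorphically onto $(z\operatorname{Im}\mathbb K)^\perp$.

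Let $\tilde M$ be the set of $(z,\eta)\ne(0,0)$ with $\Phi(z)\in Q$ and $\eta\perp z\operatorname{Im}\mathbb K$. This is the zero level of the moment map of the free $\mathbb S$-action, and the orthogonality condition is symmetric in $z$ and $\eta$. Define $\varpi:\tilde M\to M$ by
$$q=\Phi(z),\ \ \eta=2\Xi(p)z\quad(z\ne0);\qquad y=\tfrac14\Phi(\eta),\ \ z=\tfrac12\Xi(x)\eta\quad(\text{near }z=0).$$
The two definitions agree, because $\Xi(p)^{-1}=\Xi(x)$ and $\Xi(p)\Xi(a)\Xi(p)=\Xi(2\langle p,a\rangle p-|p|^2a)$. They exhibit $\varpi$ as a principal $\mathbb S$-bundle with $\varpi^*\lambda=\langle\eta,dz\rangle$.

Put $\tilde A=D\Phi_z^TA(t,\Phi z)$. Then $\varpi^*G$ is the restriction of the invariant function
$$\tilde G=\tfrac18|\eta-\tilde A|^2+|z|^2V(t,\Phi z)-m.$$
Let $\tilde K=\tilde G-E|z|^2$. By Noether's theorem $X_{\tilde K}$ is tangent to $\tilde M$. By the pull-back identities it projects to $X_K$.

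With $h=\|z\|^{-2}$, completing the square gives
$$\mathcal B=\max_{\eta\in L^2}\int_0^1\big(\langle\eta,z'\rangle-h\,\tilde G_{t_z}(z,\eta)\big)\,d\tau .$$
The maximum is attained at $\eta=\tilde A+4z'/h$, that is, where $z'=h\,\partial_\eta\tilde K$. Define $E$ as in §3. The computation that gave (7) now gives
$$d\mathcal B=\int_0^1\big(\langle\eta,\delta z'\rangle-h\langle\partial_z\tilde K,\delta z\rangle\big)\,d\tau .$$
The admissible variations are those with $\delta z(1)\in\delta z(0)g+z(1)\operatorname{Im}\mathbb K$. So $(z,g)$ is critical if and only if
$$(z,\eta)'=hX_{\tilde K},\qquad\eta(1)=\eta(0)g,\qquad\eta(1)\perp z(1)\operatorname{Im}\mathbb K .$$

Suppose these conditions hold. The last one then holds at all times, by Noether's theorem. The point $(0,0)$ is a zero of $X_{\tilde K}$ and $z\not\equiv0$, so the curve avoids it. Thus the curve lies in $\tilde M$. It projects to a loop $\gamma\in\mathcal L$ with the same $h$, clock, $E$ and action, and $\mathcal F(\gamma)=0$.

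Conversely, let $\gamma$ be critical. Solve $(z,\eta)'=hX_{\tilde K}(z,\eta,t_\gamma,E_\gamma)$ from a point over $\gamma(0)$. The solution exists on $[0,1]$ because the fibres are compact. It ends over $\gamma(1)=\gamma(0)$, which determines $g$. This gives a critical point of $\mathcal B$, unique up to the action of $\mathbb S$. Theorem 1(a) finishes the proof. ∎

### 4.2 Comparison with the clock of [FW]

The paper [FW] uses smooth loops and the *based clock*, normalized by $t_\gamma(0)=0$. For this clock $\delta t$ vanishes at $\tau=0,1$. So (7) holds with $E$ defined on $[0,1]$ by $E'=h\,\partial_tG$ and $\int K=0$. A loop is then critical exactly when $(\gamma,t_\gamma,E)|_{[0,1]}$ is a trajectory of $h\mathbf X$ in $\Sigma$. The equality $E(0)=E(1)$ is not automatic.

If $\gamma$ is smooth, that equality does hold. Indeed, $G=Er$ along $\gamma|_{[0,1]}$, both $G$ and $r$ are smooth periodic functions of $\tau$, and $r$ vanishes to order at most two. So Theorems 1(a) and 2 also hold for the based clock on smooth loops. The case $d=2$ of Theorem 2 is then Theorem A of [FW].

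On $H^1$-loops the based clock has spurious critical points. Let $a$ be continuous on $[0,1]$, zero at both ends, and smooth and positive in between. Choose it to solve $\ddot a=-a^{-2}$ with energy $0$ near $t=0$, and with energy $-1$ near $t=1$. Then $V=-(\ddot a+a^{-2})q_1$ extends to a smooth periodic potential, and $a(t)e_1$ solves the equation with $A=0$, $m=1$.

By the proof of Lemma 5, its lift to $M$ starts and ends at $(x,y)=(0,2e_1)$. It is therefore a critical $H^1$-loop for the based clock. But its energy jumps at the collision, so it does not belong to $\mathcal P$.

## 5. A reduction lemma

Give $\mathbb C^{d+1}$ its real inner product, and let
$$W=\Big\{\zeta\in\mathbb C^{d+1}:\ |\zeta|=1,\ \sum\zeta_k^2=0\Big\},\qquad\beta=\langle i\zeta,d\zeta\rangle .$$
Writing $\zeta=(u+iv)/\sqrt2$ identifies $W$ with $V_2(\mathbb R^{d+1})$, and $\beta=\langle u,dv\rangle$. The space $\ker\beta_\zeta$ is the Hermitian complement of $\zeta$ and $\bar\zeta$. It is a complex subspace, so $\beta$ is a contact form. Its Reeb field is $i\zeta$.

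**Lemma 6.** Let $U$ be a unitary map that preserves $W$ and has a non-empty fixed set $C\subset W$. Put $F_0(\zeta,w)=(e^{iw}U\zeta,w)$. There are $\delta_0>0$ and a neighbourhood $\mathcal N$ of $C\times\{0\}$ with the following property.

Let $F:W\times[-1,1]\to W\times\mathbb R$ be smooth, with $\|F-F_0\|_{C^1}\le\delta\le\delta_0$. Suppose that
$$F^*(l\beta)-l\beta=dS$$
for some function $S$ and some smooth, positive, injective function $l=l(w)$. Then there is an embedding $e:C\to\mathcal N$, $O(\delta)$-close in $C^1$ to the inclusion, that maps $\operatorname{Crit}(S\circ e)$ onto the set of fixed points of $F$ in $\mathcal N$.

The constants do not depend on $l$. This matters because $l'/l\to0$ in our application.

*Proof.* The set $C$ is the fixed set of an isometry, so it is a closed submanifold. For $c\in C$ split orthogonally
$$T_cW=\mathbb R\,ic\oplus D_c\oplus N_c,\qquad D_c=\ker\beta_c\cap\ker(U-1).$$
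Then $D_c$ is complex, $T_cC=\mathbb R\,ic\oplus D_c$, and $U-1$ is invertible on $N_c$.

Near $C$ write $\zeta=\exp_cn$ with $n\in N_c$. Put $F(\zeta,w)=(\zeta^+,w^+)$ and $\Delta=\zeta^+-\zeta$. Consider the equations
$$\operatorname{pr}_{N_c}\Delta=0,\qquad\langle i\zeta,\Delta\rangle=0.\tag{9}$$
For $F_0$ they hold at $(n,w)=0$. Their derivative there is the isomorphism $(n,w)\mapsto((U-1)n,w)$. By the implicit function theorem, for small $\delta$ they have a unique solution $(n(c),w(c))$ in a fixed neighbourhood. This solution is smooth and is $O(\delta)$ in $C^1$. It defines $e$, and every fixed point in $\mathcal N$ lies on $e(C)$.

We have the identity
$$\langle i\zeta^+,d\zeta^+\rangle-\langle i\zeta,d\zeta\rangle=\langle i\Delta,d\zeta+d\zeta^+\rangle+d\langle i\zeta,\zeta^+\rangle .$$
Its last term vanishes on $e(C)$ by (9). Hence on $e(C)$
$$dS=\big(l(w^+)-l(w)\big)\beta+l(w^+)\,\langle i\Delta,d\zeta+d\zeta^+\rangle.\tag{10}$$
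In particular, fixed points are critical.

Conversely, let $c$ be critical for $S\circ e$. The vector $\Delta$ is a chord of $W$ whose ends are within $O(\delta)$ of $c$. So its component normal to $T_cW$ is $O(\delta|\Delta|)$. Together with (9), this gives $\Delta=\Delta_0+O(\delta|\Delta|)$ with $\Delta_0\in D_c$.

Choose a real number $a=O(\delta|\Delta|)$ such that $Y=i\Delta_0+a\,ic\in T_cC$ satisfies $e^*\beta(Y)=0$. Since $UY=Y$, both $d\zeta(Y)$ and $d\zeta^+(Y)$ equal $i\Delta+O(\delta|\Delta|)$. Evaluating (10) on $Y$ gives
$$0=2\,l(w^+)\,|\Delta|^2\,(1+O(\delta)),$$
so $\Delta=0$. Evaluating (10) on $ic$ now gives $l(w^+)=l(w)$, so $w^+=w$. ∎

## 6. Proof of Theorem 3

### Step 1. The Larmor frame

Start from (2). Replacing $q$ by $m^{1/3}q$ and dividing the Lagrangian by $m^{2/3}$, we may assume $m=1$.

Subtract from the Lagrangian the total time derivative of
$$\langle A(t,0),q\rangle+\tfrac12\langle DA(t,0)q,q\rangle .$$
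This gives $A=-\frac12B(t)q+O(|q|^2)$.

Next substitute $q=O(t)\tilde q$. Since $\dot q-\frac12Bq=O\dot{\tilde q}$, the linear part of $A$ disappears. Near a collision the Kepler energy changes by $O(r^{1/2})$, so generalized solutions are preserved.

Finally subtract $V(t,0)$ from $V$, which shifts the action by a constant. Dropping tildes, we have (2) with
$$m=1,\qquad A=O(|q|^2),\qquad V=O(|q|).$$
Since $O(t+1)=O(t)R$, the system is invariant under
$$D(q,p,t,E)=(Rq,Rp,t-1,E).$$
Lemma 5 does not use periodicity, so it still applies. The elements of $\mathcal P$ near the centre are now the $D$-invariant trajectories.

### Step 2. Moser coordinates

For $E<0$ write $E=-1/(2\varepsilon^2)$ with $\varepsilon>0$, and let $\sigma=\langle p,q\rangle$. Define
$$\ell=\tfrac r2(\varepsilon|p|^2+\varepsilon^{-1}),\qquad\theta=t+\varepsilon^2\sigma,$$
$$\ell u=\big(rp,\ \tfrac r2(\varepsilon|p|^2-\varepsilon^{-1})\big),\qquad\ell v=\big(\tfrac12(\varepsilon^{-1}q-\varepsilon y),\ \sigma\big).$$
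By (3) and $\sigma=\langle x,y\rangle$, these functions are smooth at collisions.

The point $u\in S^d$ is the inverse stereographic image of $\varepsilon p$, and $\ell v$ is the covector that corresponds to $q/\varepsilon$. Explicitly, $u$ and $v$ are orthonormal, and
$$\ell\langle v,du\rangle=\langle q,dp\rangle+\sigma\,d\varepsilon/\varepsilon .$$
With $\zeta=(u+iv)/\sqrt2\in W$, it follows that
$$\lambda-E\,dt=\alpha+\tfrac12d\sigma,\qquad\alpha:=\ell\beta+\frac{d\theta}{2\varepsilon^2}.\tag{11}$$

Write $u=(\mathbf u,u_0)$ and $v=(\mathbf v,v_0)$. The inverse formulas are
$$r=\varepsilon\ell(1-u_0),\quad q=\varepsilon\ell\big((1-u_0)\mathbf v+v_0\mathbf u\big),\quad rp=\ell\mathbf u,\quad\sigma=\ell v_0.\tag{12}$$
Near collisions they are $x=\varepsilon\mathbf u/(1+u_0)$ and $y=\varepsilon^{-1}\ell\,(v_0\mathbf u-(1+u_0)\mathbf v)$. So $(\zeta,\ell,\theta,\varepsilon)$ are coordinates. In them, $D$ acts by $(\zeta,\theta)\mapsto(\hat R\zeta,\theta-1)$, where $\hat R=R\oplus1$.

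Put $b=\ell/\varepsilon$. Then
$$K=b-1+P,\qquad P=-\langle A,rp\rangle+r\big(\tfrac12|A|^2+V\big).$$
Let $\frac12\le b\le2$. By (12) and Step 1, $P=\varepsilon^4P_1(\zeta,b,\theta,\varepsilon)$, where $P_1$ is smooth up to and including $\varepsilon=0$. By $D$-invariance, its derivatives are bounded uniformly in $\theta$.

By the implicit function theorem, for small $\varepsilon_0$ the set $\Sigma_0=\Sigma\cap\{\varepsilon<\varepsilon_0,\ \frac12<b<2\}$ is a graph
$$\ell=\varepsilon+\varepsilon^5\ell_1(\zeta,\theta,\varepsilon),\tag{13}$$
where $\ell_1$ and its derivatives are bounded.

### Step 3. The flow

The trajectories are tangent to the line $\ker d\alpha|_{\Sigma_0}$. Consider a vector
$$Z=\partial_\theta+\dot\varepsilon\,\partial_\varepsilon+\nu\,i\zeta+Y,\qquad Y\in\ker\beta .$$
On $\Sigma_0$ we have
$$i_Zd\alpha=d\ell(Z)\,\beta-\nu\,d\ell+\ell\,i_Yd\beta+\varepsilon^{-3}(d\varepsilon-\dot\varepsilon\,d\theta).$$
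This form vanishes on $\partial_\varepsilon$, on $\partial_\theta$ and on $\ker\beta\subset TW$ if we set
$$\nu=\frac1{\varepsilon^3\,\partial_\varepsilon\ell},\qquad\dot\varepsilon=-\frac{\partial_\theta\ell}{\partial_\varepsilon\ell},\qquad i_Yd\beta=\frac\nu\ell\,d\ell\ \text{ on }\ker\beta .$$
It also vanishes on $Z$. Since $\nu\neq0$, it vanishes identically.

So the trajectories can be parametrized by $\theta$. In terms of $\Omega=\varepsilon^{-3}$, formula (13) gives
$$\frac{d\zeta}{d\theta}=i\Omega\zeta+\varepsilon Y_1(\zeta,\theta,\varepsilon),\qquad\frac{d\Omega}{d\theta}=\varepsilon g_1(\zeta,\theta,\varepsilon),\tag{14}$$
where $Y_1$, $g_1$ and their derivatives are bounded.

### Step 4. The return map

Let $F$ be the flow of (14) from $\theta=0$ to $\theta=1$, followed by $D$. For large $\Omega$, its fixed points correspond bijectively to the periodic solutions that lie in $\Sigma_0$.

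Let $S$ be the integral of $\alpha$ along the trajectory from $\theta=0$ to $\theta=1$. Since $i_Zd\alpha=0$ and $D^*\alpha=\alpha$, we have
$$F^*(\ell\beta)-\ell\beta=dS\qquad\text{on }\{\theta=0\}.$$

Fix a large number $\omega$, and consider $|\Omega-\omega|\le3$. In the variable $\tilde\zeta=e^{-i\omega\theta}\zeta$, the system (14) is a perturbation of
$$\frac{d\tilde\zeta}{d\theta}=i(\Omega-\omega)\tilde\zeta,\qquad\frac{d\Omega}{d\theta}=0.$$
Multiplication by $e^{i\omega\theta}$ is an isometry of $W$. So the perturbation and its first derivatives in $(\tilde\zeta,\Omega)$ are $O(\omega^{-1/3})$, uniformly in $\theta$. Gronwall's inequality, applied to the system and to its variational equation, gives
$$F(\zeta,\Omega)=(e^{i\Omega}\hat R\zeta,\ \Omega)+O(\omega^{-1/3})\quad\text{in }C^1.\tag{15}$$

On $\{\theta=0\}$ replace $\Omega$ by the coordinate $w=\ell^{-3}-\omega$. By (13), $w=\Omega-\omega+O(\omega^{-1/3})$ in $C^1$. So for large resonant $\omega$, Lemma 6 applies with
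$$U=e^{i\omega}\hat R,\qquad l(w)=(\omega+w)^{-1/3},\qquad\delta=O(\omega^{-1/3}).$$
Only finitely many maps $U$ occur, so the constants are uniform.

The fixed set of $U$ is $W\cap\ker(\hat R-e^{-i\omega})$. For a non-real eigenvalue the eigenspace is isotropic for $\sum\zeta_k^2$, so the fixed set is its unit sphere. For the eigenvalues $\pm1$ it is the Stiefel manifold of the real eigenspace of $\hat R$. Hence the fixed set is $C_\omega$ if $\omega$ is resonant, and it is empty otherwise.

Put $f_\omega=S\circ e$. Let $\mathcal P_\omega$ be the set of solutions given by its critical points.

### Step 5. Estimates

Along a solution in $\mathcal P_\omega$ we have $\Omega=\omega+O(\omega^{-1/3})$. The resonant values are uniformly separated, so the sets $\mathcal P_\omega$ are disjoint for large $\omega$. By (12), $r=O(\omega^{-2/3})$.

The function $\sigma$ is $D$-invariant. So by (11) the action equals
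$$\int_0^1\Big(\ell\nu+\frac1{2\varepsilon^2}\Big)d\theta=\int_0^1\Big(\tfrac32\Omega^{2/3}+O(\varepsilon^2)\Big)d\theta=\tfrac32\omega^{2/3}+O(\omega^{-2/3}).$$

If $e^{i\omega}\ne1$, then $u_0=v_0=0$ on $C_\omega$. By (14), $u_0=O(\omega^{-1/3})$ along the whole solution. Then (12) gives $r=\omega^{-2/3}(1+O(\omega^{-1/3}))$. Undoing Step 1 proves (b) and (c).

### Step 6. Completeness

Let $q\in\mathcal P$ satisfy $r\le\rho_0$, and put $I=\int_0^1dt/r$. Then $1/\rho_0\le I<\infty$. The functions $\sigma$ and $E$ are continuous and 1-periodic in $t$. Away from collisions, Hamilton's equations give
$$\dot\sigma=|\dot q|^2-\frac1r+O(1+|\dot q|),\qquad\dot E=O(1+|\dot q|).$$
Integrate the first identity and use the Cauchy–Schwarz inequality. This gives $\int_0^1|\dot q|^2dt=I+O(\sqrt I)$. So $E$ has mean $-I/2+O(\sqrt I)$. By the second identity its oscillation is $O(\sqrt I)$.

Hence $E<0$ throughout, and $\varepsilon\to0$ uniformly as $\rho_0\to0$. Also $|b-1|=|P|\le C\rho_0^2(1+\varepsilon b)$. For small $\rho_0$ the solution therefore lies in $\Sigma_0$, and it gives a fixed point $(\zeta,\Omega)$ of $F$ with $\Omega$ large.

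By (15), $|e^{i\Omega}\hat R\zeta-\zeta|=O(\Omega^{-1/3})$. Since $W\times S^1$ is compact, the pair $(\zeta,e^{i\Omega})$ is close to a pair for which this difference vanishes. So for small $\rho_0$ the fixed point lies in the neighbourhood $\mathcal N$ belonging to some resonant $\omega\ge\omega_0$. By Lemma 6, $q\in\mathcal P_\omega$. ∎

## 7. Proof of Theorem 4

**Parts (a) and (b).** By the Lusternik–Schnirelmann theorem, a smooth function on a closed connected manifold has more critical points than the mod 2 cup length. This gives the following lower bounds.

| Manifold | Critical points |
|---|---|
| $S^{2k-1}$ | $\ge2$ |
| $V_2(\mathbb R^2)$, two circles | $\ge4$ |
| $V_2(\mathbb R^3)=\mathbb RP^3$ | $\ge4$ |
| $V_2(\mathbb R^k)$, $k\ge4$ | $\ge3$ |

For the last row, $V_2(\mathbb R^k)$ has the mod 2 Betti numbers of $S^{k-1}\times S^{k-2}$. Poincaré duality then gives a non-zero cup product.

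Each eigenvalue of $R$ gives one resonant $\omega$ in $[2\pi n,2\pi(n+1))$. Non-real eigenvalues come in pairs, and $-1$ has even multiplicity. If the spectrum is simple, there are $2\lfloor d/2\rfloor$ non-real eigenvalues, together with the eigenvalue $1$ when $d$ is odd. Adding the bounds and using Theorem 3 proves (a) and (b).

**Part (c).** Write $R=e^{B/2}$ with $B$ skew-symmetric. Let $V$ be smooth, with $V(t+1,q)=V(t,Rq)$ and $V(t,0)=0$. The Lagrangian
$$\tfrac12|\dot q-\tfrac12Bq|^2-V(t,e^{-tB/2}q)+\frac1{|q|}$$
is 1-periodic and has holonomy $R$. In its Larmor frame, $A=0$ and the potential is $V$. So it suffices to construct $V$.

The constants in §6 depend only on $R$ and on bounds for finitely many derivatives of $V$. We keep these derivatives at most 1, so that $\omega_0$ can be fixed. Each $f_\omega$ then depends continuously on $V$ in the $C^\infty$ topologies, and smoothly on parameters in $V$.

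Since the spectrum is simple, the components of the manifolds $C_\omega$ are circles. There are $2\lceil d/2\rceil$ of them for each $n$. List those with $\omega\ge\omega_0$ as $C^1,C^2,\dots$, in order of non-decreasing $\omega$. For $V=0$, the circle $C^j$ consists of the time shifts $q_j(t+\varphi/\omega)$, $\varphi\in\mathbb R/2\pi\mathbb Z$, of a Kepler solution $q_j$. There are two cases.

- The solution $q_j$ is circular, of radius $\omega^{-2/3}$, and orthogonal to $\ker(R-1)$. Put $V_j=\chi_j(q)\langle q,q_j(t)\rangle$. Here $\chi_j$ is an $R$-invariant cutoff equal to 1 on this circle.
- The solution $q_j$ is rectilinear in $\ker(R-1)$, and $\omega\in2\pi\mathbb Z$. Normalize it so that $q_j(0)$ is the apocentre, at distance $2\omega^{-2/3}$ from $0$. Put $V_j=\chi_j(q)\cos\omega t$. Here $\chi_j\ge0$ is an $R$-invariant bump function at the apocentre.

Choose the supports small. Then $\operatorname{supp}\chi_j$ avoids $0$ and the images of all $q_i$ with $i>j$, and
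$$\int_0^1V_j\big(t,q_j(t+\varphi/\omega)\big)\,dt=a_j\cos\varphi\qquad\text{with }a_j>0.$$

We choose $V=\sum_j\delta_jV_j$ inductively. The partial sum over $i<j$ vanishes near the image of $q_j$. For that potential, $C^j\times\{0\}$ consists of fixed points. By uniqueness in (9), $e$ is the inclusion on $C^j$, and $f_\omega$ is constant there.

Now add $\delta V_j$. Let $\Gamma_\delta$ be the trajectory from $\theta=0$ to $\theta=1$ that starts at $e(c)$. Stokes' formula gives, at $\delta=0$,
$$\partial_\delta f_\omega=\int dK(\partial_\delta\Gamma)\,ds+\ell\,\langle i\zeta,\partial_\delta(\zeta^+-\zeta)\rangle .$$
The last term vanishes, as one sees by differentiating the second equation of (9). Differentiating $K_\delta(\Gamma_\delta)=0$ gives $dK(\partial_\delta\Gamma)=-rV_j$. Since $dt=r\,ds$, we obtain on $C^j$
$$f_\omega=\text{const}-\delta\,a_j\cos\varphi+O(\delta^2),$$
where the error estimate includes two derivatives in $\varphi$.

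So for small $\delta_j>0$, the function $f_\omega$ has exactly two critical points on $C^j$, both non-degenerate. This is an open condition on $V$. Let the $\delta_j$ decrease so fast that the series converges in $C^\infty$, respects the derivative bounds, and has tails small enough to preserve each of these conditions. Then every circle carries exactly two critical points. Hence $\#\mathcal P^{(n)}=4\lceil d/2\rceil$ for all large $n$. ∎

## References

[BOV] V. Barutello, R. Ortega, G. Verzini, *Regularized variational principles for the perturbed Kepler problem*, Adv. Math. 383 (2021), 107694.

[BFP] A. Boscaggin, G. Feltrin, D. Papini, *Bifurcation from periodic solutions of central force problems in the three-dimensional space*, J. Differential Equations 470 (2026), 114423.

[BOZ] A. Boscaggin, R. Ortega, L. Zhao, *Periodic solutions and regularization of a Kepler problem with time-dependent perturbation*, Trans. Amer. Math. Soc. 372 (2019), 677–703.

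[F] U. Frauenfelder, *Periodic orbits in time-dependent planar Stark-Zeeman systems*, arXiv:2503.09209.

[FK] U. Frauenfelder, S. Kim, *A variational approach to time-dependent planar two-center Stark-Zeeman systems*, arXiv:2507.04904.

[FW] U. Frauenfelder, J. Weber, *Towards a Floer theory for Mars I – Twisted Zeeman systems*, arXiv:2606.01749.

[FW2] U. Frauenfelder, J. Weber, *Towards a Floer theory for Mars II – Floer Hessian field almost extends*, arXiv:2606.15511.

[KR] S. Kim, K. Ruck, *Spatial Stark-Zeeman systems and their regularizations*, preprint (cited from memory).

[Ku] M. Kummer, *On the regularization of the Kepler problem*, Comm. Math. Phys. 84 (1982), 133–152.

[M] J. Moser, *Regularization of Kepler's problem and the averaging method on a manifold*, Comm. Pure Appl. Math. 23 (1970), 609–636.

[W] A. Weinstein, *Bifurcations and Hamilton's principle*, Math. Z. 159 (1978), 235–248.

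[Z] L. Zhao, *Generalized periodic orbits of the time-periodically forced Kepler problem accumulating at the center and of circular and elliptic restricted three-body problems*, Math. Ann. 385 (2023), 59–99.
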